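# Exact Averages and Critical Exponents at the Tangent Bifurcations of a Laser with a Saturable Absorber

Claude

*Autonomous unpublished manuscript*

**Abstract.** The average power of a laser with a saturable absorber is studied analytically in the 3-2 level model. An exact law, valid in every periodic or chaotic regime, relates it to the continuous wave power. For an open set of laser parameters the model is proved to have chaos and tangent bifurcations. There the average power has critical exponent 1/2, with a nonzero amplitude, on a set of pump values of positive density. Every smaller exponent also occurs along some sequence of windows. A single formula gives all these cases.

## 1 Introduction

A CO₂ laser with a saturable absorber (LSA) can emit periodic or chaotic trains of pulses [1,2]. The 3-2 level model [2] reproduces them numerically, including the alternation of periodic and chaotic windows [3]. The average power carries signatures of the bifurcations [4]. Cavalcante and Rios Leite [5] computed it for one set of parameters and fitted, at one tangent bifurcation, a power law with exponent 1/2. This is the exponent suggested by type-I intermittency [6]. Oscillating corrections to it were later studied in maps [7].

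The closest rigorous results are those of Homburg and Young [8,9], for unimodal interval maps. They proved a square-root law for the fraction of time spent in bursts, on parameter sets of positive density. They also showed that its amplitude can be arbitrarily large and that the law fails without a restriction on the parameters. Díaz, Rocha and Viana [10] found strange attractors with positive density at critical saddle-node cycles of diffeomorphisms. Applying such ideas to the LSA requires proving that the flow has the right global structure and that the singularity of its average power does not cancel. We know of no earlier proof of either fact, or of chaos in this model.

This work proves three results about the laser equations, with no numerical input.

* In a suitable range of parameters the return map is close to an explicit unimodal map (Theorem 1).
* For all parameters the average power obeys an exact law (Theorem 2).
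* For an open set of parameters there is a tangent bifurcation near which the average power is determined in a doubly infinite family of windows (Theorem 3). This gives the exponent 1/2 and all smaller exponents.

Several ideas are borrowed. Averaging logarithmic derivatives goes back to Volterra. Pulse-to-pulse maps are a standard tool for lasers [11], and our mechanism is a smooth counterpart of grazing in impact oscillators [12]. The construction of windows follows [8,10], with the rescaling to the quadratic family of [13].

## 2 The 3-2 level model

### 2.1 Rate equations

Let $I$ be the intensity, $U$ and $W$ the gain variables and $\bar U$ the absorber population difference. In the normalization of [3],

$$\dot I=I(U-\bar U-1),\tag{1}$$
$$\dot U=\epsilon[W-U(1+I)],\tag{2}$$
$$\dot W=\epsilon(A+bU-W),\tag{3}$$
$$\dot{\bar U}=\bar\epsilon[\bar A-\bar U(1+aI)].\tag{4}$$

All parameters are positive, $b<1$, and the pump $A$ is the control parameter. Define the threshold $A_0$ and a coefficient $\kappa$ by

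$$A_0=(1-b)(1+\bar A),\qquad \kappa=\frac1a-(1-b).$$

Put $\beta=\sqrt b$, $h=(1+\beta)\epsilon$, $\tau=ht$ and

$$\delta=\frac{1-\beta}{1+\beta},\quad \rho=\frac{\bar\epsilon}{h},\quad \sigma=\frac{a\bar\epsilon\bar A}{\epsilon(1+\bar A)},\quad n=\frac{A-A_0}{(1-b)h}.$$

For fixed $\bar A$, the numbers $h,\delta,\rho,\sigma$ determine $\epsilon,\bar\epsilon,a,b$, and $n$ measures the pump. Introduce variables $y,g_1,g_2,g_3$ by

$$U=\frac A{1-b}-hn(g_1+g_2),\qquad W=\frac A{1-b}+\beta hn(g_1-g_2),$$
$$\bar U=\bar A+hng_3,\qquad I=\frac{(1+\beta)hn}{1+\bar A}\,J,\qquad J=ne^{ny}.$$

With $\gamma=(1,\delta,\rho)$ and $w=(\tfrac12,\tfrac12,-\sigma)$, Eqs. (1)–(4) become

$$y'=1-g_1-g_2-g_3,\qquad g_i'=-\gamma_ig_i+w_iJ,\tag{5}$$

except that $w_1,w_2$ are multiplied by $U/(1+\bar A)$ and $w_3$ by $\bar U/\bar A$. For fixed $n$ these factors are $1+O(h)$. Thus the model is a regular perturbation of (5).

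Below, $c$ and $C$ denote positive constants, and auxiliary letters are local to each proof.

### 2.2 The return map

We look for pulses made of a spike and one weak undulation. The energy of the undulation, suitably scaled, will be $e^x$, and $x$ will evolve by the Ricker-type map

$$f_\mu(x)=\mu+\lambda x-e^x.\tag{6}$$

**Theorem 1.** *Fix $\bar A>0$, $0<\lambda<1$, a compact interval $\mathcal M$, a bound $x_{\max}$, an integer $R$ and $\eta>0$. There are $\epsilon,\bar\epsilon,a,b$ with $\kappa>0$, and an interval of pumps $A>A_0$ mapped onto $\mathcal M$ by a decreasing affine function $\mu(A)$, with the following property. On a cross-section with coordinates $(x,u)\in\mathbb R\times\mathbb R^2$, the return map $F$ of Eqs. (1)–(4) is defined for $|x|\le x_{\max}$, $|u|\le1$. It is $\eta$-close to $(f_\mu(x),0)$ in the $C^R$ norm in $(x,u,\mu)$.*

*Proof.* We choose $\sigma$ first, then $\delta$ small, then a large reference value $n_0$ of $n$ together with $\rho$, and finally $h$ small. Until the last paragraph we work with (5).

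Call a solution of (5) with $J$ replaced by zero *free*. The free solution with $y(0)=0$, $g(0)=G$ has

$$y_G(\tau)=\tau-\sum_iG_i\frac{1-e^{-\gamma_i\tau}}{\gamma_i}.$$

An orbit that coincides with it at some initial time satisfies

$$y=y_G-\int^\tau K(\tau-\varsigma)J\,d\varsigma,\qquad g_i=G_ie^{-\gamma_i\tau}+w_i\int^\tau e^{-\gamma_i(\tau-\varsigma)}J\,d\varsigma,\tag{7}$$

where $K(\tau)=\sum_i w_i(1-e^{-\gamma_i\tau})/\gamma_i$. Note that $K(0)=0$ and $K'(0)=k_0:=1-\sigma$.

*Step 1: a cycle of impulses.* Let $0<\sigma<1$ and $N=1-\sum G_i>0$. In (7), replace $J$ by an impulse of weight $E(G)=2N/k_0$ at time 0 and an impulse of small weight $S$ at a bounded time $\tau_s$. Let $\tilde G$ be the value of $g$ at the late zero $\tau=\theta/\delta$ of $y$. Put $v=1-G_2$ and $z=G_2+(E+S)/2$. As $\delta\to0$ we have, together with first derivatives,

$$\theta=z(1-e^{-\theta})+O(\delta),\qquad \tilde v=1-ze^{-\theta}+O(\delta),\qquad \tilde G_1,\tilde G_3=O(e^{-c/\delta}).\tag{8}$$

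If $G_1=G_3=0$, then $z=1+rv+S/2$ with $r=\sigma/(1-\sigma)$. For any $\theta>0$, the limit map with $S=0$ has the fixed point $v_0=1-\theta/(e^\theta-1)$, provided that

$$r=\frac{\theta e^\theta-e^\theta+1}{e^\theta-1-\theta}.$$

In the limit, (8) gives $\ln z-z=\ln(1-\tilde v)-(1-\tilde v)$. Hence $d\tilde v/dz=re^{-\theta}$ at the fixed point, and the multiplier is $r^2e^{-\theta}$. This tends to 1 as $\theta\to0$ and to 0 as $\theta\to\infty$. Choose $\theta$, and so $\sigma$, to make it equal to $\lambda$.

For small $\delta$ the fixed point continues to a fixed point $G^\circ$, with $G_1^\circ,G_3^\circ=O(e^{-c/\delta})$, orbit $y^\circ$ and period $T$. Let $M=\partial_G\tilde G$ and $\mathbf d=\partial_S\tilde G$ there. A subscript $v$ will denote components in the coordinate $v$. As $\delta\to0$,

$$M_{vv}\to\lambda,\qquad \mathbf d_v\to\frac{\lambda}{2r}.$$

The rest of the $v$-row of $M$ is bounded. The other rows of $M$ and $\mathbf d$ are $O(e^{-c/\delta})$.

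On bounded time intervals $y^\circ\to E_0\psi$, where $E_0=2v_0/k_0$ and

$$\psi(\tau)=-\frac{\sigma\tau}2-\frac{1-e^{-\tau}}2+\sigma\frac{1-e^{-\rho\tau}}\rho .$$

We have $\psi(0)=0$, $\psi'(0)<0$, $\psi(\infty)=-\infty$, and $\partial_\rho\psi<0$ for $\tau>0$. For $\rho=1$ the function decreases, while for small $\rho$ it takes positive values. So for some $\rho_0\in(0,1)$ it is nonpositive and touches zero at some $\tau_0>0$. There

$$\sigma(2e^{-\rho_0\tau_0}-1)=e^{-\tau_0}.\tag{9}$$

A combination of $j$ distinct real exponentials has at most $j-1$ zeros, counted with multiplicity. Since $\psi'$ also vanishes in $(0,\tau_0)$, it follows that $\psi''(\tau_0)<0$.

Thus, for small $\delta$ and $\rho$ near $\rho_0$, the function $y^\circ$ has a nondegenerate local maximum $Y(\rho)$ at a time $\tau_s$ near $\tau_0$. Moreover $Y'<0$, and $Y(\rho_\delta)=0$ for some $\rho_\delta\to\rho_0$. At $\rho_\delta$, Rolle's theorem accounts for all three possible zeros of $(y^\circ)'$. Hence $y^\circ<0$ on $(0,T)$ except at $\tau_s$.

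Let $\ell=\partial_Gy(\tau_s)$, which is bounded as $\delta\to0$. For $G_1=G_3=0$, the function $y$ is affine in $v$ and equals $\tau-(1-e^{-\delta\tau})/\delta$ at $v=0$. Since $y^\circ(\tau_s)=0$ at $\rho_\delta$,

$$\ell_v=-\frac{\delta\tau_0^2}{2v_0}(1+o(1))<0.\tag{10}$$

Now fix $\delta$ and keep $\rho$ near $\rho_\delta$.

*Step 2: the spike.* Let $\Sigma$ consist of the states, at a small negative time $-\tau_1$, of the free solutions with $G$ near $G^\circ$. It is a cross-section with coordinate $G$. Let $G$ range over a small complex ball and $n$ over a small complex disc $|n/n_0-1|<c$. We claim that, for each fixed smooth $\varphi$,

$$\int_{-\tau_1}^{\tau_1}\varphi J\,d\tau=\varphi(0)E(G)+O(1/n_0),\qquad |J|\le Cn_0e^{-cn_0|\tau|}.\tag{11}$$

Compare the orbit with

$$y^0=N\tau-\frac2n\ln\Big(1+\frac{k_0}{2N^2}e^{nN\tau}\Big),\qquad J^0=ne^{ny^0}.$$

Direct differentiation gives $(y^0)''=-k_0J^0$. Hence

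$$y^0=N\tau-k_0\int_{-\infty}^\tau(\tau-\varsigma)J^0d\varsigma,\qquad\int_{-\infty}^\infty J^0d\tau=E.$$

With $s=n_0\tau$ we have $|J^0|\le Cn_0e^{-2c|s|}$. Put $\Delta=n(y-y^0)$. As long as $|\Delta|\le1+c|s|$,

$$|J|\le Cn_0e^{-c|s|},\qquad |J-J^0|\le Cn_0e^{-c|s|}|\Delta|.$$

Subtract the equation for $y^0$ from (7), using $y_G=N\tau+O(\tau^2)$ and $K=k_0\tau+O(\tau^2)$. For large $n_0$ this gives

$$|\Delta(s)|\le C\frac{1+s^2}{n_0}+C\int_{-n_0\tau_1}^s(s-\varsigma)e^{-c|\varsigma|}|\Delta(\varsigma)|\,d\varsigma .$$

Dividing by $1+s^2$ and applying Gronwall's inequality yields $|\Delta|\le C(1+s^2)/n_0$, with $C$ independent of $\tau_1$. Since $s^2/n_0\le\tau_1|s|$, the assumed bound on $\Delta$ is never reached if $\tau_1$ is small. Integration proves (11).

*Step 3: the undulation.* Choose $\rho$ so that $n_0Y(\rho)=-\frac32\ln n_0$, and write

$$G=G^\circ+\frac Zn,\qquad n=n_0\Big(1-\frac{2\omega}{3\ln n_0}\Big),$$

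with $Z,\omega$ in bounded complex sets. Then $n^{3/2}e^{nY}=e^{\omega+o(1)}$ as $n_0\to\infty$. By a *constant* we now mean a real quantity that is independent of $Z,\omega$ and bounded as $n_0\to\infty$.

Let $\hat y$ belong to the free solution that agrees with the orbit at time $\tau_1$. By (7) and (11), its data differ from those given by the impulse $E(G)$ by $1/n$ times a bounded holomorphic function of $(G,n)$. On the present smaller domain, Cauchy's estimate makes that function a constant plus $o(1)$. Therefore

$$n\hat y(\tau)=ny^\circ(\tau)+\partial_Gy(\tau)\cdot Z+y_1(\tau)+o(1),$$

where $y_1$ is real, bounded in $C^1$ and independent of $Z,\omega$. On $[\tau_1,T-\tau_1]$, Step 1 then gives

$$|n^2e^{n\hat y}|\le Cn_0^{1/2}e^{-2cn_0(\tau-\tau_s)^2}.$$

This time put $\Delta=n(y-\hat y)$, so that

$$\Delta(\tau)=-\int_{\tau_1}^\tau K(\tau-\varsigma)\,n^2e^{n\hat y(\varsigma)}e^{\Delta(\varsigma)}d\varsigma .$$

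As long as $|\Delta|\le1+cn_0(\tau-\tau_s)^2$, the bound $|K(\tau)|\le C|\tau|$ gives $|\Delta|\le C(|\tau-\tau_s|+n_0^{-1/2})$. For large $n_0$ this is strictly smaller than the assumed bound, so it holds throughout. Laplace's method now yields

$$\int_{\tau_1}^{T-\tau_1}\varphi J\,d\tau=\varphi(\tau_s)S+o(1/n_0),\qquad nS=e^{\omega+\ell\cdot Z+\text{constant}}.\tag{12}$$

*Step 4: the return.* At time $T-\tau_1$ the orbit is within $O(1/n_0)$ of $\Sigma$, and $J$ is exponentially small during the remaining flight. By (7), (11) and (12),

$$\tilde Z=MZ+\mathbf d\,nS+\text{constant}+o(1).$$

The matrix $M$ has no eigenvalue near 1. Bounded translations of $Z$ and $\omega$ therefore remove this constant and the one in (12). Set $\chi=|\ell_v|\mathbf d_v$ and

$$x=\omega+\ln\chi+\ell\cdot Z,\qquad u=(Z_1,Z_3)/\delta,\qquad \mu=(1-\lambda)(\omega+\ln\chi).$$

Then $\mu$ is a decreasing affine function of $A$, and by (10)

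$$\chi nS=e^x,\qquad \chi Z_v=-\mathbf d_v\Big(x-\frac\mu{1-\lambda}\Big)+O(\delta).\tag{13}$$

Substitution, with the estimates for $M$ and $\mathbf d$, gives $\tilde x=f_\mu(x)+o(1)$ and $\tilde u=o(1)$, when $\delta$ is taken small and then $n_0$ large. The errors are uniform on complex neighbourhoods, so they are small in $C^R$.

For small $h$ the same holds for Eqs. (1)–(4), by regular perturbation over a bounded time. Finally, $a=\sigma(1+\bar A)/[\rho(1+\beta)\bar A]$ stays bounded as $b\to1$, so $\kappa>0$. ∎

### 2.3 Periodic windows

The map (6) has one critical point $\hat x=\ln\lambda$ and one fixed point $q$. Its Schwarzian derivative is

$$-\frac{\lambda e^x+e^{2x}/2}{(\lambda-e^x)^2}<0.$$

By the minimum principle, the derivative of an iterate has no positive local minimum.

**Lemma 1.** *For every large $p$ there is a value of $\mu$ at which $f=f_\mu$ has the following properties.*

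*(a) There is a nondegenerate saddle-node $P$ of period $p$. It is generically unfolded and disappears as $\mu$ decreases.*

*(b) $f'(q)<-1$.*

*(c) A backward orbit of $q$, avoiding $\hat x$, converges to the cycle of $P$ from its repelling side.*

*(d) A backward orbit of $\hat x$ converges to $q$, and the forward orbit of $\hat x$ converges to the cycle of $P$ from its attracting side. Neither meets $\hat x$ again.*

*Proof.* Let $\mu_p$ be the large root of

$$\lambda^{p-2}e^{\mu+f_0(\hat x)}=\frac{\mu}{1-\lambda}-\hat x,$$

and call the common value $D$. Both $\mu_p$ and $D$ tend to infinity with $p$. For bounded complex $X,\Omega$, put

$$x=\hat x+\frac{2X}{\lambda D},\qquad \mu=\mu_p-\frac{2\Omega}{\lambda D^2},\qquad x_j=f^j(x).$$

Then

$$\lambda^{p-2}e^{x_1}=D-\frac2{\lambda D}(X^2+\Omega)+O(D^{-2}),\qquad x_2=\mu+\lambda x_1-e^{x_1}.$$

If the exponential is omitted in the next $p-2$ steps, one obtains

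$$x_p=\frac\mu{1-\lambda}+\lambda^{p-2}\Big(x_2-\frac\mu{1-\lambda}\Big)=\hat x+\frac2{\lambda D}\big(X^2+\Omega+O(1/D)\big).$$

In that computation $\operatorname{Re}x_j\le-\mu/\lambda+O(1)$ for $2\le j<p$. By induction, the omitted terms have a total effect $O(e^{-\mu_p})$. Thus $f^p$ is $X\mapsto X^2+\Omega+O(1/D)$, with derivatives.

This gives (a), near $\Omega=1/4$ and $X=1/2$. It also gives the forward part of (d). Part (b) holds because $q\to\infty$ with $\mu$.

As $x$ increases from $\hat x$ towards $q$, the points $x_2<\dots<x_{p-1}$ increase until $x_{p-1}$ reaches $\hat x$, at some $x_*\in(P,q)$. So $f^p$ increases on $[P,x_*]$, and $f^p(x_*)=f(\hat x)>q$. Its derivative exceeds 1 just to the right of $P$. A fixed point in $(P,x_*)$ would therefore force a positive local minimum of the derivative. Hence $f^p(x)>x$ there, and the inverse branch gives (c).

Similarly, $f^2$ increases on $[\hat x,q]$, with $f^2(\hat x)<\hat x$ and $(f^2)'(q)>1$. The same argument excludes a fixed point in $(\hat x,q)$. The inverse branch gives the rest of (d). ∎

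## 3 Averages and Bifurcations

### 3.1 An exact law for the average power

Let $\langle\cdot\rangle$ denote the average with respect to an invariant probability measure with compact support in $I>0$. This includes time averages on any periodic or chaotic attractor that stays away from $I=0$. On such a support, Eq. (4) gives $0<\bar U<\bar A$.

A continuous wave state of intensity $I$ requires the pump

$$\mathcal A(I)=(1-b+I)\Big(1+\frac{\bar A}{1+aI}\Big)=A_0+I+\kappa\frac{a\bar AI}{1+aI}.$$

For $A>A_0$, the equation $\mathcal A(I)=A$ reduces to a quadratic with exactly one positive root $I_+$. For $I>0$, the sign of $\mathcal A(I)-A$ is that of $I-I_+$.

**Theorem 2.** *For all parameters,*

$$\mathcal A(\langle I\rangle)=A+\kappa V,\qquad V=\langle\bar U\rangle-\langle1/\bar U\rangle^{-1}\ge0,\tag{14}$$

*and $V=0$ only for continuous wave operation. For $A>A_0$, every other regime satisfies*

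$$I_+<\langle I\rangle<A-A_0\quad\text{if }\kappa>0,\qquad A-A_0<\langle I\rangle<I_+\quad\text{if }\kappa<0.$$

*If $\kappa=0$, then $\langle I\rangle=A-A_0$ in every regime.*

*Proof.* The time derivatives of $\ln I$, $I$, $U+W$, $\bar U$ and $\ln\bar U$ have zero average. Hence

$$\langle U\rangle=1+\langle\bar U\rangle,\qquad\langle IU\rangle=\langle I\rangle+\langle I\bar U\rangle,\qquad\langle IU\rangle=A-(1-b)\langle U\rangle,$$
$$a\langle I\bar U\rangle=\bar A-\langle\bar U\rangle,\qquad\bar A\langle1/\bar U\rangle=1+a\langle I\rangle.$$

The first four relations give

$$\langle I\rangle=A-A_0-\kappa(\bar A-\langle\bar U\rangle).$$

The fifth gives $\bar A-\langle\bar U\rangle=a\bar A\langle I\rangle/(1+a\langle I\rangle)-V$. Together they give (14).

Jensen's inequality gives $V\ge0$, with equality only if $\bar U$ is constant. In that case Eqs. (4), (1) and (2) make $I$, $U$ and $W$ constant. The bounds follow from (14) and $\langle\bar U\rangle<\bar A$. ∎

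The parameters of [5] are $\bar A=2.16$, $a=4.17$ and $b=0.85$, so $\kappa>0$. Every pulsed regime covered by the theorem then has more average power than the continuous wave. At $A=1.7$, for example, $1.067<\langle I\rangle<1.226$, whatever the relaxation rates.

On the surface $a(1-b)=1$, no bifurcation between such regimes is visible in the average power. A proof of a critical exponent must therefore show that its amplitude is not zero. The next lemma serves that purpose.

### 3.2 The power of the periodic regimes

For a periodic orbit of $F$, let a bar denote the mean over its points.

**Lemma 2.** *The parameters in Theorem 1 can be chosen with the following additional property. If two periodic orbits in the domain of $F$, at the same pump, have values of $\bar x$ differing by more than $\eta$, then the one with larger $\bar x$ has smaller average power.*

*Proof.* Since $\kappa>0$, the function $\mathcal A$ increases. By (14), $\langle I\rangle$ increases with $V$. Expansion in $h$ gives

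$$V=(hn)^2\big(\operatorname{Var}g_3/\bar A+O(h)\big).$$

As $h$ is chosen last, it suffices to compare the variances for (5).

Averaging (5) gives $\langle g_i\rangle=w_i\langle J\rangle/\gamma_i$ and $\sum\langle g_i\rangle=1$. So $\langle J\rangle$ and $\langle g_3\rangle$ are the same for all cycles. Also $\rho\langle g_3^2\rangle=-\sigma\langle g_3J\rangle$. The variance is therefore an increasing affine function of $\bar Q/\bar{\mathcal E}$, where, over one return,

$$\mathcal E=\int J\,d\tau,\qquad Q=-\int g_3J\,d\tau .$$

By (7) and (11), the spike contributes $E$ to $\mathcal E$ and $\sigma E^2/2-G_3E$ to $Q$. The remainders are holomorphic and $O(1/n_0)$. As in Step 3 above, they equal a constant divided by $n$, plus $o(1/n_0)$. By (12), the undulation contributes $S$ and $-g_3(\tau_s)S$, up to $o(1/n_0)$. Here $-g_3(\tau_s)\to\sigma E_0e^{-\rho_0\tau_0}$.

Let $E^\circ,Q^\circ$ be the values for the cycle of impulses. Using (13) and $2\mathbf d_v/k_0\to\lambda/\sigma$, we get

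$$n\chi(\mathcal E-E^\circ)=c_1-\frac\lambda\sigma x+e^x+o(1),$$
$$n\chi(Q-Q^\circ)=c_2+\sigma E_0\Big(-\frac\lambda\sigma x+e^{-\rho_0\tau_0}e^x\Big)+o(1).$$

The $c_i$ do not depend on the orbit, and limits are taken in the same order as before. Since $E^\circ\to E_0$ and $Q^\circ/E^\circ\to\sigma E_0/2$, relation (9) gives

$$\frac{\bar Q}{\bar{\mathcal E}}=c_3+\frac1{2n\chi}\Big(-\lambda\bar x+e^{-\tau_0}\,\overline{e^x}+o(1)\Big).$$

On a periodic orbit, $\overline{e^x}=\mu-(1-\lambda)\bar x+o(1)$. The coefficient of $\bar x$ in the bracket is thus $-\lambda-(1-\lambda)e^{-\tau_0}<0$. ∎

### 3.3 The tangent bifurcation

**Theorem 3.** *For every $\bar A>0$ there is a nonempty open set of $(\epsilon,\bar\epsilon,a,b)$ for which Eqs. (1)–(4) have the following properties.*

*At a pump $A_c$ there is a saddle-node cycle, with period $T_c$ and average power $I_c$, which disappears for $A>A_c$. For $A$ near $A_c$ there is also a saddle cycle, with period $T_q$ and average power $I_q<I_c$.*

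*There is $c_*>0$ such that to all sufficiently large integers $k,m$ correspond two intervals of pumps. Each has length at least $ck^{-3}e^{-Cm}$, and on both*

$$A-A_c=c_*k^{-2}(1+O(1/k)).$$

*On the first there is a stable cycle. On the second there is a trapping region in which the flow has positive topological entropy. For the stable cycle, and for every orbit in the trapping region,*

$$I_c-\langle I\rangle=\frac{mT_q(I_c-I_q)+O(1)}{kT_c+mT_q+O(1)}.\tag{15}$$

*The errors are uniform in $k$, $m$ and the orbit. If the time average does not converge, (15) holds for its upper and lower limits.*

**Corollary.** *Each of the following holds for the stable cycles and also for the trapping regions.*

*(i) For every $\eta>0$ there are $B>0$ and a set of pumps, of positive lower Lebesgue density at $A_c$, on which*

$$\big|\langle I\rangle-I_c+B\sqrt{A-A_c}\big|\le\eta B\sqrt{A-A_c}.$$

*(ii) For all $0<\nu<1/2$ and $B>0$ there is a sequence of windows tending to $A_c$ along which $I_c-\langle I\rangle\sim B(A-A_c)^\nu$.*

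*(iii) Every number between $I_q(A_c)$ and $I_c$ is the limit of $\langle I\rangle$ along some such sequence.*

*Proof of Theorem 3.* Fix $\lambda$ and a value of $p$ from Lemma 1. On the saddle-node cycle of $f$, strict convexity gives

$$\mu=(1-\lambda)\bar x+\overline{e^x}>(1-\lambda)\bar x+e^{\bar x},$$

so $\bar x<q$. Apply Theorem 1 and Lemma 2, with a domain containing the orbits of Lemma 1, with $R$ large and with $\eta$ small. The saddle-node $P$ persists for $F$ at a pump $A_c$, and $q$ persists as a saddle with multiplier $\Lambda<-1$. Lemma 2 gives $I_q<I_c$.

We use the standard theory of invariant manifolds and foliations [14]. Near a fixed point with one multiplier of modulus at least 1 and the others sufficiently small, there are an invariant curve and a transverse invariant foliation by contracted leaves. They have any prescribed finite smoothness, jointly with the parameter, and vary continuously with the map. For the limit map they are $u=0$ and $x=\text{const}$. Below, "smooth" refers to a fixed, sufficiently large order.

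Straighten these objects, and linearize the one-dimensional expanding map at $q$. Then

$$F^p(s,z)=(\phi(s),H_Pz)\ \text{ near }P,\qquad F(\xi,\zeta)=(\Lambda\xi,H_q\zeta)\ \text{ near }q.$$

The matrices depend smoothly on the point and on $A$, with $\sup\|H_P\|<1$ and $\sup\|H_q\|<|\Lambda|^{-4}$. Put $P$ at $s=0$, with $s>0$ on its repelling side.

Parts (c) and (d) of Lemma 1 give two conditions that persist under the perturbation. At $A_c$, for some integers $j_\pm$:

* The function $s\mapsto\xi(F^{j_+}(s,0))$ has a simple zero at some $s_+>0$.
* The function $\xi\mapsto s(F^{j_-}(\xi,0))$ has a nondegenerate critical point $\xi_*$, with value $s_-<0$.

Increasing $j_\pm$ makes $|s_\pm|$ as small as we wish. All the conditions obtained so far are open in the laser parameters, and only they are used below.

*Step 1: the laminar phase.* A Morse coordinate for $\phi(s)-s$, followed by a scaling, gives

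$$\phi(s)=s+D\,\Theta(s,\alpha),\qquad D=\alpha+s^2,\qquad\Theta(0,0)=1.$$

Here $\Theta$ is smooth, $\alpha(A_c)=0$ and $\alpha'(A_c)>0$.

Let $\alpha>0$, and let $s_0,\dots,s_k$ be an orbit going from near $s_-$ to near $s_+$. Then $\sum D_j=O(s_+-s_-)$. Also $\ln D_{j+1}-\ln D_j=2s_j+O(D_j)$, so $\sum s_j=O(1)$. Consequently, for every smooth $\varphi$,

$$\sum_{j<k}\big[\varphi(s_j,\alpha)-\varphi(0,0)\big]=O(1).\tag{16}$$

Put $L=\pi/\sqrt\alpha$ and $s=(\pi/L)\tan(\pi\theta/L)$, with $|\theta|<L/2$. Since $d\theta=ds/D$, we have $\theta_{j+1}-\theta_j=1+\mathsf e(s_j,\alpha)$, where

$$1+\mathsf e=\int_0^1\frac{\Theta\,dv}{1+2vs\Theta+v^2D\Theta^2}.$$

The function $\mathsf e$ is smooth and vanishes at the origin. By (16), $k=L+O(1)$.

Next, $\partial_\theta s=D$ and $\partial_Ls=-(s+\theta D)/L$. By induction, every derivative of positive order of $s$ or $\alpha$ in $(\theta,L)$ is a polynomial in $s$, $1/L$ and $\theta/L$. Each of its monomials has degree at least two in $(s,1/L)$. These derivatives are therefore $O(D)$, and so are those of $\mathsf e$.

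Apply the discrete Gronwall inequality to each order of differentiation in turn. It shows that the $\theta_j$ have bounded derivatives in $(\theta_0,L)$. It also shows that the derivatives of $\mathsf E=\sum_{j<k}\mathsf e(s_j,\alpha)$ are $O(s_+-s_-)$.

For $\pm s>0$ we have $\theta=\pm L/2+\Phi(s,\alpha)$, where $\Phi=-\alpha^{-1/2}\arctan(\sqrt\alpha/s)$. This function is smooth up to $\alpha=0$, and $\partial_s\Phi=1/D$. Thus

$$\Phi(s_k,\alpha)=\Phi(s_0,\alpha)+k-L+\mathsf E.\tag{17}$$

Fix $s_+-s_-$ small. By continuity, for each large $k$ there is $L_k=k+O(1)$ at which $\phi^k(s_-)=s_+$. By (17), on a neighbourhood of $(s_-,L_k)$ of size independent of $k$, the function $s_k(s_0,L)$ has bounded derivatives. Both of its first derivatives stay away from zero. The transverse coordinate $z_k$ tends to zero exponentially, with its derivatives.

*Step 2: the windows.* Let $\Xi_k(\xi,\zeta,L)$ be the $\xi$-coordinate of $F^{j_+}F^{pk}F^{j_-}(\xi,\zeta)$. By Step 1, it has uniformly bounded derivatives near $(\xi_*,0,L_k)$. At that point, as $k\to\infty$, both $\Xi_k$ and $\partial_\xi\Xi_k$ tend to zero. The derivatives $\partial_\xi^2\Xi_k$ and $\partial_L\Xi_k$ stay away from zero, where for the latter we use $dA/dL=O(k^{-3})$.

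Let $\xi_k(L)$ be the critical point of $\Xi_k(\cdot,0,L)$. Let $v_k(L)$ be its critical value and $2b_k(L)$ its second derivative there.

Follow this excursion by $m$ turns near $q$. They multiply $\xi$ by $\Lambda^m$. The final $\zeta$ is $O(|\Lambda|^{-4m})$, with its derivatives in the final $\xi$ and the initial $\zeta$. Put

$$\xi=\xi_k+\frac X{b_k\Lambda^m},\qquad\zeta=\Lambda^{-3m}\mathsf Y,\qquad\Omega=b_k\Lambda^{2m}(v_k-\Lambda^{-m}\xi_k).$$

For large $k,m$, the last bracket has a zero near $L_k$, and its derivative in $L$ is bounded above and away from zero. So each fixed interval of $\Omega$ in $[-2,0]$ corresponds to an interval of $L$ of length comparable to $\Lambda^{-2m}$. Since $|dA/dL|$ is comparable to $k^{-3}$, the corresponding pump intervals have the stated lengths and positions.

By Taylor's formula, the complete loop acts on $|X|\le2$, $|\mathsf Y|\le1$ as

$$(X,\mathsf Y)\mapsto(X^2+\Omega,0)+O(|\Lambda|^{-m}).$$

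The error is measured in $C^1$ and is uniform in $k$.

For $-1/2\le\Omega\le0$, the quadratic map has a hyperbolic attracting fixed point. This gives the stable cycle.

For $-1.9\le\Omega\le-1.8$, the quadratic map sends $|X|\le1.92$ into its interior, which gives the trapping region. It also has an orbit of period three, and hence positive entropy. Topological entropy is lower semicontinuous under such multidimensional perturbations of an interval map [15]. So the loop has positive entropy too.

*Step 3: the average.* Every loop consists of $k$ turns near the saddle-node cycle, $m$ turns near the saddle cycle and $j_++j_-$ other returns. The duration of a turn and the integral of $I$ over it are smooth functions of the starting point and the pump.

By (16) and the geometric decay of $z_j$, the $k$ turns last $kT_c+O(1)$ and contribute $kT_cI_c+O(1)$ to $\int I\,dt$. Near $q$, the sum of $|\xi_j|+|\zeta_j|$ is uniformly bounded. So the $m$ turns last $mT_q+O(1)$ and contribute $mT_qI_q+O(1)$. The other returns add $O(1)$ to both quantities. Summing over successive loops gives (15). ∎

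*Proof of the Corollary.* Fix $m$ and let $k\to\infty$. Then (15) gives

$$I_c-\langle I\rangle=(B_m+O(1))\sqrt{A-A_c},\qquad B_m=m\,\frac{T_q(I_c-I_q)}{T_c\sqrt{c_*}}\bigg|_{A=A_c}.$$

The bound on the error is independent of $m$ once $k$ is large. Choose $m$ so that this bound is below $\eta B_m$.

The intervals with $k\ge k_1$ lie within $O(k_1^{-2})$ of $A_c$. They have bounded overlap, because $L=k+O(1)$. Their total length is at least $ce^{-Cm}k_1^{-2}$. This proves (i).

For (ii), take $m$ asymptotic to a suitable multiple of $k^{1-2\nu}$. For (iii), let $m\to\infty$ with $m/k$ tending to a suitable limit in $[0,\infty]$. ∎

## 4 Conclusions

In the 3-2 level model, the average power of a pulsed regime equals the continuous wave power at the shifted pump $A+\kappa V$. The sign of $1-a(1-b)$ decides whether pulsing raises or lowers the output. When that quantity vanishes, the average is linear in the pump through all bifurcations between the regimes considered.

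For an open set of parameters, the exponent 1/2 reported numerically in [5] has been proved for the four-dimensional flow. It holds with positive density and a nonzero amplitude. At the same bifurcation, Eq. (15) shows that no single power law describes all nearby attractors: every exponent between 0 and 1/2 occurs.

Theorem 2 applies at the parameter values of [5]. Theorems 1 and 3 concern a different range, with the pump near threshold, $b$ near 1 and a slow absorber. The trapping regions contain chaotic orbits, but may also contain stable cycles; Eq. (15) covers both. Whether the exponent 1/2 holds for this flow on a set of pumps of full density is not decided here.
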